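\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\LAS}{\textsc{Las}}
\newcommand{\PS}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of the Lasserre Lower Bound for the\\ Min-Sum Single Machine Scheduling Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of tardy jobs on a single machine can be minimized in $O(n\log n)$ time. Kurpisz, Lepp\"anen and Mastrolilli showed that the Lasserre hierarchy nevertheless has integrality gap $k$ for this problem at level $\sqrt n/k-1$, even when the objective function is written as a constraint. Their proof partially diagonalizes the moment matrices and then bounds the coordinates of a hypothetical violating vector by induction.

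We prove the same theorem, for the same instance and the same solution, from one elementary fact: a polynomial of degree less than $T$ has alternating sum zero over $\{0,1\}^T$. The fact is applied once, to a cube whose edges exchange one job for another or add a job. The feasibility proof uses no diagonalization, eigenvalues or induction. It also lowers the base of the processing times needed at level $t$ from $n^{O(t^2)}$ to $n^{O(t)}$, which is the right order for this solution.
\end{abstract}

\section{Introduction}

In the \textsc{Min-sum single machine} scheduling problem, $1||\sum f_j$, we order $n$ jobs on one machine so as to minimize $\sum_j f_j(C_j)$, where $C_j$ is the completion time of job $j$ and $f_j$ is nondecreasing. If every job costs $1$ when it misses its due date and nothing otherwise, we obtain \textsc{Min-number of tardy jobs}, which the Moore--Hodgson algorithm solves in $O(n\log n)$ time~\cite{Moore68}.

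The natural linear programs for these problems consist of knapsack covering constraints and have unbounded integrality gap. For a single knapsack constraint, $O(1/\eps)$ levels of the Lasserre hierarchy bring the gap down to $1+\eps$ once a bound on the objective is included among the constraints~\cite{KarlinMN11}. Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLM} proved that this fails for scheduling: for \textsc{Min-number of tardy jobs}, a gap of $k$ survives up to level $t=\sqrt n/k-1$.

They give two proofs. The first \cite[Theorem~4.1]{KLM} reaches about half of this level. It inverts a shifted zeta matrix, bounds the entries of the inverse, and applies Weyl's inequality. The second \cite[Theorem~4.2]{KLM} reaches the full level. After a partial diagonalization, it supposes that some unit vector has a negative Rayleigh quotient and shows by induction that all of its coordinates are too small.

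In this paper both theorems follow from a lemma of a few lines (Lemma~\ref{lem:exchange}) and one chain of inequalities (Theorem~\ref{thm:main}). We take from~\cite{KLM} the instance, the solution, and the observation that a covering constraint has a large surplus on the sets of jobs that meet a certain block $N$, and at worst a small deficit on the other sets. The difficulty is to show that a polynomial $p$ of degree $t$ cannot be large on a set that misses $N$ while being small on all sets of at most $t+1$ jobs that meet $N$.

Our step is to \emph{exchange} the jobs of the set for jobs of $N$. For example, if $p$ has degree one, $a,b\notin N$ and $c,d\in N$ are distinct jobs, and sets are identified with their indicator vectors, then
\[
p(\{a,b\})=p(\{c,b\})+p(\{a,d\})-p(\{c,d\}).
\]
Every set on the right meets $N$ and still has two elements, so $|p|$ is at least $|p(\{a,b\})|/3$ on one of them. Section~\ref{sec:exchange} does this for every degree and Section~\ref{sec:bound} deduces the gap. Finally, Section~\ref{sec:poly} uses the same lemma to recover the lower bound of~\cite{KLM} for 0/1 polynomial optimization.

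\section{The Lasserre Hierarchy}\label{sec:lasserre}

We first place the argument among earlier ones, and then recall the hierarchy~\cite{Lasserre01}.

\paragraph{Related work.}
An $\Omega(\sqrt n)$ level lower bound for scheduling with tardy jobs already appears in a preprint of Mastrolilli~\cite{Mastrolilli13}, where it is derived from an almost diagonal form of the moment matrices. The journal version~\cite{KLMjournal} of~\cite{KLM} also proceeds by partial diagonalization, according to its abstract. Our comparisons and theorem numbers refer to the arXiv text of~\cite{KLM}, and we know of no published proof by another method.

Comparing the values of a low-degree polynomial at infeasible and at feasible points is an established route to lower bounds. For \textsc{Min-knapsack} it is followed by Kurpisz~\cite{Kurpisz19} and by Kurpisz, Slot and Zaytsev~\cite{KSZ26}, who obtain the comparison from approximation theory.

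Both ingredients of our lemma are also known. The vanishing of alternating sums is classical, and it underlies the M\"obius matrices in~\cite{Mastrolilli13,KLMhardest,KLM}. Pairing coordinates to embed a cube among the sets of a given size is a standard device in the analysis of functions on a slice; see Filmus~\cite{Filmus14} and Amireddy, Behera, Srinivasan and Sudan~\cite{ABSS25}. Our contribution is to use such a cube here. The proof of \cite[Theorem~4.2]{KLM} in effect uses the cube of all subsets of $I\cup C$, where $I$ misses $N$ and $C\subseteq N$. That cube has $2^{|I|}$ vertices that miss $N$, which is the reason for the induction. The cube below has only one.

\paragraph{Notation and the formal definition.}
Let $\PS_d(n)$ be the family of subsets of $[n]$ with at most $d$ elements, and let $x_I\in\{0,1\}^n$ be the indicator vector of $I\subseteq[n]$. All polynomials have real coefficients.

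\begin{definition}\label{def:lasserre}
Let $K\subseteq\mathbb R^n$ be given by linear constraints $g(x)\ge0$. A vector $(y^n_I)_{I\subseteq[n]}$ of real numbers is feasible for $\LAS_t(K)$ if
\begin{align}
\sum_{I\subseteq[n]}y^n_I&=1,\label{eq:las1}\\
\sum_{I\subseteq[n]}y^n_I\,p(x_I)^2&\ge0 &&\text{for all $p$ with $\deg p\le t+1$,}\label{eq:las2}\\
\sum_{I\subseteq[n]}y^n_I\,g(x_I)\,p(x_I)^2&\ge0 &&\text{for all constraints $g$ and all $p$ with $\deg p\le t$.}\label{eq:las3}
\end{align}
\end{definition}

This is \cite[Definition~2.1]{KLM} with the quadratic forms written out. There the matrices $\sum_I y^n_IZ_IZ_I^\top$ and $\sum_I y^n_Ig(x_I)Z_IZ_I^\top$ are required to be positive semidefinite, where $Z_I$ lists the values at $x_I$ of the multilinear monomials of degree at most $t+1$ and $t$, respectively. On $\{0,1\}^n$ we may take $p$ to be multilinear, and its coefficient vector $v$ then satisfies $v^\top Z_IZ_I^\top v=p(x_I)^2$.

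\section{The Exchange Cube}\label{sec:exchange}

The following lemma is the only tool we need. It moves from any set to one that meets a prescribed block, keeping the bound on its size and losing at most a factor $2^T$ in the absolute value of the polynomial.

\begin{lemma}\label{lem:exchange}
Let $N\subseteq[n]$, let $T$ be an integer with $1\le T\le|N|$, and let $p$ be a polynomial of degree less than $T$. For every $I\in\PS_T(n)$ there is a set $J\in\PS_T(n)$ such that
\[
J\cap N\neq\emptyset\qquad\text{and}\qquad |p(x_I)|\le 2^T|p(x_J)|.
\]
\end{lemma}

\begin{proof}
If $I$ meets $N$, take $J=I$. Otherwise renumber the coordinates so that $I=\{1,\dots,s\}$, where $0\le s\le T$, and $s+1,\dots,s+T\in N$. For $z\in\{0,1\}^T$ put
\[
x(z)=(1-z_1,\dots,1-z_s,\ z_1,\dots,z_T,\ 0,\dots,0)\in\{0,1\}^n .
\]
This vector has $s+z_{s+1}+\dots+z_T\le T$ ones. It equals $x_I$ if $z=0$, and it has a one in $N$ if $z\ne0$.

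The polynomial $p(x(z))$ has degree less than $T$ in $z$, so each of its monomials omits some variable $z_i$. Summing each monomial over such a variable first, we get
\[
\sum_{z\in\{0,1\}^T}(-1)^{z_1+\dots+z_T}\,p(x(z))=0 .
\]
Hence $|p(x_I)|\le\sum_{z\ne0}|p(x(z))|$, and we let $x_J$ be the point that gives the largest term on the right.
\end{proof}

\section{The Lower Bound for \textsc{Min-Number of Tardy Jobs}}\label{sec:bound}

We recall the relaxation and the instance of~\cite{KLM}, and then prove the theorem.

\subsection{The Linear Program}

Job $j$ has processing time $p_j$ and due date $d_j$, and $x_j=1$ indicates that it is allowed to be tardy. The remaining jobs can all finish on time exactly when, for every due date $d$, those due by $d$ have total length at most $d$. In covering form this condition reads
\[
\sum_{j:\,d_j\le d}p_jx_j\ \ge\ \sum_{j:\,d_j\le d}p_j-d .
\]
The relaxation allows $x_j\in[0,1]$ and expresses the objective by the constraint $\sum_jx_j\le T$.

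\subsection{The Instance}\label{sec:instance}

Let $n=m^2$ and $P>1$, and put $D_\ell=1+P+\dots+P^{\ell-1}$. There are $m$ blocks $N_1,\dots,N_m$ of $m$ jobs each. A job of $N_\ell$ has processing time $P^\ell$ and due date $m(P+\dots+P^\ell)-D_\ell$. The relaxation $LP(T)$ thus consists of the points $x\in[0,1]^n$ with
\begin{align}
T-\sum_{j=1}^n x_j&\ge0,\label{eq:budget}\\
g_\ell(x):=\sum_{i=1}^{\ell}P^i\sum_{j\in N_i}x_j-D_\ell&\ge0\qquad\text{for }\ell\in[m].\label{eq:cover}
\end{align}

The integral optimum is $m$. Indeed, one job from each block satisfies~\eqref{eq:cover}. Conversely, list the tardy jobs of an integral solution from shortest to longest, and let $\ell\le m$. Suppose that for every $i<\ell$ the $i$-th job exists and has length at most $P^i$. These $\ell-1$ jobs have total length at most $D_\ell-1$, so $g_\ell\ge0$ forces an $\ell$-th job of length at most $P^\ell$. Thus the list has at least $m$ jobs.

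The \emph{integrality gap} at level $t$ is $m$ divided by the least $T$ for which $\LAS_t(LP(T))$ is feasible.

\subsection{Proof of the Integrality Gap}

\begin{theorem}\label{thm:main}
Let $t$ and $T$ be integers with $0\le t<T\le\sqrt n$, and let $P\ge1+4^T|\PS_T(n)|$. Then
\[
y^n_I=\begin{cases}1/|\PS_T(n)|,&\text{if }I\in\PS_T(n),\\[2pt] 0,&\text{otherwise}\end{cases}
\]
is feasible for $\LAS_t(LP(T))$. In particular, the integrality gap at level $t$ is at least $\sqrt n/T$.
\end{theorem}

\begin{proof}
The solution is a probability distribution on points that satisfy~\eqref{eq:budget} and $0\le x_j\le1$. This gives \eqref{eq:las1} and~\eqref{eq:las2}, and also~\eqref{eq:las3} for those constraints, because no term is negative.

It remains to check~\eqref{eq:las3} for $g_\ell$ and a polynomial $p$ of degree at most $t$. Choose $I\in\PS_T(n)$ to maximize $|p(x_I)|$, and let $J$ be given by Lemma~\ref{lem:exchange} with $N=N_\ell$. We have $g_\ell(x_H)\ge-D_\ell$ for every set $H$, and $g_\ell(x_J)\ge P^\ell-D_\ell$ because $J$ meets $N_\ell$. Therefore
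\begin{align*}
\sum_{H\in\PS_T(n)}g_\ell(x_H)\,p(x_H)^2
&\ \ge\ P^\ell\,p(x_J)^2-D_\ell\,|\PS_T(n)|\,p(x_I)^2\\
&\ \ge\ \bigl(P^\ell-4^T|\PS_T(n)|\,D_\ell\bigr)\,p(x_J)^2\ \ge\ 0,
\end{align*}
where the last step uses $4^T|\PS_T(n)|\,D_\ell\le(P-1)D_\ell=P^\ell-1$.
\end{proof}

With $T=\sqrt n/k$, the case $T=t+1$ is \cite[Theorem~4.2]{KLM}, and the case $T=2t+1$ is \cite[Theorem~4.1]{KLM}. Both theorems are now proved, and nothing below is needed for them.

As observed in~\cite{KLM}, the level $t=T-1$ cannot be raised when $T<\sqrt n$; we include the argument in Appendix~\ref{app:tight}. Our bound on $P$ is also close to the truth. Since $|\PS_T(n)|\le(n+1)^T$, the value $P=1+(4n+4)^T$ suffices, whereas the proof of \cite[Theorem~4.2]{KLM} takes $P=n^{O(t^2)}$. In the other direction, let $t=T-1$ and $X=\sum_{j\in N_1}x_j$, and apply~\eqref{eq:las3} to $g_1=PX-1$ and $p=\prod_{i=1}^t(X-i)$. On $\PS_T(n)$, the square $p^2$ equals $(t!)^2$ if $X\in\{0,T\}$ and vanishes otherwise. Feasibility of the uniform solution therefore requires
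\[
(PT-1)\binom mT\ \ge\ \binom{m(m-1)}{T}\ \ge\ (m-1)^T\binom mT ,
\]
and hence $P>(\sqrt n-1)^T/T$. The threshold for this solution is thus $P=n^{\Theta(T)}$.

\section{Application to 0/1 Polynomial Optimization}\label{sec:poly}

The lemma also yields \cite[Theorem~5.1]{KLM}. Following that paper, the level $t$ relaxation of the unconstrained problem $\min_{x\in\{0,1\}^n}f(x)$ minimizes $\sum_Iy^n_If(x_I)$ subject to~\eqref{eq:las1} and to $\sum_Iy^n_Ip(x_I)^2\ge0$ for all $p$ of degree at most $t$. Our example differs from the one in~\cite{KLM}, but keeps the idea of a single small negative weight, which also appears in~\cite{KLMhardest}.

\begin{theorem}
For $1\le k\le n$ there is an $n$-variate polynomial of degree $k$ whose level $k-1$ relaxation is not exact.
\end{theorem}

\begin{proof}
The minimum of $f=\prod_{i=1}^k(1-x_i)$ over $\{0,1\}^n$ is $0$. Give weight $-\eps$ to the empty set, weight $4^k\eps$ to each nonempty subset of $[k]$, and weight zero to all other sets, where $\eps>0$ is determined by~\eqref{eq:las1}. The objective value is $-\eps<0$. Given $p$ of degree less than $k$, apply Lemma~\ref{lem:exchange} to the $k$-variate polynomial $p(x_1,\dots,x_k,0,\dots,0)$ with $N=[k]$, $T=k$ and $I=\emptyset$. It gives a nonempty $J\subseteq[k]$ with $p(x_\emptyset)^2\le4^kp(x_J)^2$, so the weights are feasible.
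\end{proof}

\appendix
\section*{Appendix}

\section{Infeasibility at the next level}\label{app:tight}

We spell out the observation, made in a footnote of~\cite{KLM}, that $\LAS_T(LP(T))$ is infeasible for every integer $T$ with $1\le T<m$. Suppose that $y^n$ is feasible, and write $L(f)=\sum_Iy^n_If(x_I)$ and $x^S=\prod_{i\in S}x_i$.

For $|S|=T$, condition~\eqref{eq:las3} for the constraint~\eqref{eq:budget} and $p=x^S$ gives $\sum_{j\notin S}L(x^{S\cup\{j\}})\le0$. Each term is nonnegative by~\eqref{eq:las2}, so $L((x^U)^2)=L(x^U)=0$ whenever $|U|=T+1$. By~\eqref{eq:las2} and the Cauchy--Schwarz inequality, $L(x^Ux^V)=0$ for all $|V|\le T+1$. Thus $L(x^W)=0$ for $T<|W|\le2T+2$.

The equations $\sum_{I\supseteq W}w_I=L(x^W)$ for $W\in\PS_T(n)$ form a unitriangular system, so they have a solution $w$ supported on $\PS_T(n)$. This $w$ gives the same value as $y^n$ to every monomial of degree at most $2T+2$, and so it is feasible too. Pick $I$ with $w_I>0$. The polynomial
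\[
p=\sum_{W\in\PS_T(n):\,W\supseteq I}(-1)^{|W\setminus I|}x^W
\]
has degree at most $T$, equals $1$ at $x_I$, and vanishes at $x_H$ for every other $H\in\PS_T(n)$. Condition~\eqref{eq:las3} now gives $g_\ell(x_I)\ge0$ for all $\ell$. So $I$ is an integral solution with fewer than $m$ tardy jobs, contrary to Section~\ref{sec:instance}.

\end{document}
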